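\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\mc}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ls}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof for the pressureless Euler--Navier--Stokes system]{A short proof of global existence and decay for the pressureless Euler--Navier--Stokes system in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pressureless Euler equations, incompressible Navier--Stokes equations, classical solutions, large-time behavior, Nash inequality, Lyapunov functional.}

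\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short proof of the theorem of Choi and Jung on small global classical solutions of the pressureless Euler equations coupled by a drag force to the incompressible Navier--Stokes equations in $\R^d$, $d\ge3$. The a priori analysis reduces to the monotonicity of one functional, which contains a Sobolev norm of the velocities raised to the power $1-2/d$. By Nash's inequality, the decrease of this concave power outweighs the growth of the undamped density. Neither time weights nor a preliminary decay estimate are needed, and the same inequalities give the endpoint decay rate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a gas without pressure that exchanges momentum with a viscous incompressible fluid by friction. The model is the pressureless Euler--Navier--Stokes (ENS) system
\begin{equation}\label{ENS}
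\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\R^d,\ t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\rho(u-v),\\
&\pa_t v+v\cdot\nabla v+\nabla p-\Delta v=\rho(u-v),\\
&\nabla\cdot v=0,
\end{aligned}
\end{equation}
with
\begin{equation}\label{data}
(\rho,u,v)|_{t=0}=(\rho_0,u_0,v_0).
\end{equation}
The gas has density $\rho$ and velocity $u$, and the fluid has velocity $v$ and pressure $p$. Formally, \eqref{ENS} describes monokinetic solutions of the Vlasov--Navier--Stokes system; see \cite{CJ,D26}.

The density is neither damped nor diffused. To bound it uniformly, one needs $\nabla u$ to be integrable in time, whereas energy estimates give only square integrability. On the torus, exponential decay closes this gap \cite{CK,HKK}. In $\R^d$, $d\ge3$, Choi and Jung \cite{CJ} constructed small global classical solutions whose squared Sobolev norms decay like $(1+t)^{-\alpha}$ for every $\alpha<d/2$. They first prove decay of the physical energy by Fourier splitting \cite{Sch} and an iteration on the exponent, following Han-Kwan \cite{HK}. They then transfer this decay to the derivatives by an induction on time-weighted estimates.

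Several other approaches have appeared since. Choi, Jung and Kim \cite{CJK} treat $d\ge2$ and almost critical regularity. For existence they bound a family of space-time norms, using Duhamel's formula in Fourier variables. A second, time-weighted argument gives the decay rates, including $\alpha=d/2$. Huang, Tang and Zou \cite{HTZ} also reach $\alpha=d/2$, and they remove the smallness of $\|v_0\|_{L^1}$. They use Fourier splitting and separate time-weighted functionals for the energy and for the derivatives. Critical Besov spaces are considered in \cite{L,ZCLZ}. The work closest to ours is that of Danchin \cite{D26}, who allows large and rough densities when $d=3$. He combines three families of energy estimates with the propagation of a negative Besov norm. Nash's argument \cite{N} then gives decay, from which he deduces time-weighted bounds and, through a Stokes estimate in a Lorentz space, the time integrability of the Lipschitz norm.

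Our purpose is to prove the theorem of \cite{CJ} by a more direct argument. Let $X$ be the Sobolev norm of the two velocities, and let $Y^2$ be the corresponding dissipation. For small solutions, an unweighted energy estimate and Nash's inequality give
\[
X\frac{dX}{dt}\le-\frac18Y^2\quad\mbox{and}\quad Y\gtrsim X^{1+2/d},\qquad\mbox{hence}\qquad Y\ls-\frac{d}{dt}X^{1-2/d}.
\]
The last inequality controls $Y$ itself, rather than $Y^2$. Two quantities may grow: the norm of $\rho$, and the bound on $\widehat v$ required by Nash's inequality. Both grow at a rate bounded by a small multiple of $Y$. Adding them to $X^{1-2/d}$ therefore produces a nonincreasing functional, and this completes the a priori analysis. Since the argument uses neither the sign of $\rho$ nor the physical energy, it applies directly to a frequency-truncated system. Thus no local existence theorem for \eqref{ENS} has to be quoted.

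The individual ingredients are known. Deriving decay from an energy inequality and a bound at low frequencies goes back to Nash \cite{N}; see \cite{GW} for dissipative systems and \cite{D24,D26} for fluid--particle models. The dissipation $Y$ appears in \cite{HTZ}. Differentiating a concave power of the energy is the device by which {\L}ojasiewicz \cite{Loj} showed that gradient trajectories have finite length. Our contribution is to use Nash's inequality as a {\L}ojasiewicz inequality for \eqref{ENS}, and so to obtain the single functional \eqref{Ldef}.

We prove the following statement.

\begin{theorem}\label{main}
Let $d\ge3$, $s>d/2+1$ and $M>0$. There are constants $\e_0\in(0,1]$ and $C>0$, depending only on $d$, $s$ and $M$, with the following property. Assume that
\begin{itemize}
\item[(i)] $\rho_0>0$ everywhere and $\nabla\cdot v_0=0$;
\item[(ii)] $(\rho_0,u_0,v_0)\in H^s\times H^{s+2}\times(L^1\cap H^{s+1})$ and $\|v_0\|_{L^1}\le M$.
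\end{itemize}
If
\[
\|\rho_0\|_{H^s}+\|u_0\|_{H^{s+2}}+\|v_0\|_{H^{s+1}}<\e_0,
\]
then \eqref{ENS}--\eqref{data} has a unique global classical solution
\[
(\rho,u,v)\in\mc([0,\infty);H^s\times H^{s+2}\times H^{s+1}).
\]
Its density is positive on $\R^d\times[0,\infty)$, and for all $t\ge0$,
\begin{equation}\label{bounds}
\|\rho(t)\|_{H^s}\le C,\qquad \|u(t)\|_{H^{s+2}}^2+\|v(t)\|_{H^{s+1}}^2\le\frac{C}{(1+t)^{d/2}}.
\end{equation}
\end{theorem}

\begin{remark}
Taking $M=1$ gives \cite[Theorem 1.1]{CJ} in full. That theorem assumes $s\ge2[d/2]+1$, which implies $s>d/2+1$, together with $\rho_0\in L^1$ and the smallness of $\|v_0\|_{L^1}$. The compatibility condition $\nabla\cdot v_0=0$ is implicit there. Its conclusion is \eqref{bounds} with an arbitrary exponent $\alpha<d/2$ and with one derivative fewer in the decay estimate. The endpoint exponent and the admissibility of large $\|v_0\|_{L^1}$ are already known \cite{CJK,HTZ}. We do not recover the low-regularity results of \cite{CJK,D26,L,ZCLZ}, or the faster decay of derivatives in \cite{CJK}.
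\end{remark}

Section \ref{sec:pre} collects the linear tools and sets up the truncated system. Section \ref{sec:ap} contains the a priori estimate, which is the core of the paper. In Section \ref{sec:main} we remove the truncation and finish the proof of Theorem \ref{main}.

All function spaces are over $\R^d$, and all unknowns are real-valued. We use the unitary Fourier transform, so that $\|\widehat g\|_{L^\infty}\le\|g\|_{L^1}$. We set $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\|g\|_{H^\sigma}=\|\jb\xi^\sigma\widehat g\|_{L^2}$, and we write $(\cdot,\cdot)_{H^\sigma}$ for the associated inner product. The Leray projection is denoted by $\bbP$. In Sections \ref{sec:pre} and \ref{sec:ap}, the constants denoted by $C$ or hidden in $\ls$ depend only on $d$ and the Sobolev index.

\section{Preliminaries}\label{sec:pre}

For $\sigma>d/2$ we have the standard inequalities
\begin{equation}\label{alg}
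\|g\|_{L^\infty}\le\|\widehat g\|_{L^1}\ls\|g\|_{H^\sigma},\qquad \|gh\|_{L^1}+\|gh\|_{H^\sigma}\ls\|g\|_{H^\sigma}\|h\|_{H^\sigma}.
\end{equation}
We need three more. The first is a form of the Kato--Ponce estimate \cite{KP}, and the third is Nash's inequality \cite{N}.

\begin{lemma}\label{ineq}
Let $d\ge3$ and $\sigma>d/2+1$, and let $a$, $f$, $g$ belong to $H^k$ for every $k$. Then, whenever the right-hand sides are finite,
\begin{itemize}
\item[(i)] $|(a\cdot\nabla g,g)_{H^\sigma}|\ls\|\nabla a\|_{H^{\sigma-1}}\|g\|_{H^\sigma}^2$;
\item[(ii)] $|(f,g)_{H^{\sigma+1}}|\ls(\|f\|_{L^1}+\|f\|_{H^\sigma})\|\nabla g\|_{H^{\sigma+1}}$;
\item[(iii)] $\|g\|_{L^2}^{1+2/d}\ls\|\widehat g\|_{L^\infty}^{2/d}\|\nabla g\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $\Lambda=(1-\Delta)^{\sigma/2}$, an integration by parts gives
\[
(a\cdot\nabla g,g)_{H^\sigma}=([\Lambda,a\cdot\nabla]g,\Lambda g)_{L^2}-\frac12\int_{\R^d}(\nabla\cdot a)|\Lambda g|^2\,dx.
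\]
Since $|\jb\xi^\sigma-\jb\eta^\sigma|\ls|\xi-\eta|(\jb{\xi-\eta}^{\sigma-1}+\jb\eta^{\sigma-1})$, Young's convolution inequality yields
\[
\|[\Lambda,a\cdot\nabla]g\|_{L^2}\ls\|\nabla a\|_{H^{\sigma-1}}\|\widehat{\nabla g}\|_{L^1}+\|\widehat{\nabla a}\|_{L^1}\|\nabla g\|_{H^{\sigma-1}}.
\]
Now apply \eqref{alg} with index $\sigma-1$.

(ii) The frequencies $|\xi|\le1$ contribute at most $C\|\widehat f\|_{L^\infty}\|\nabla g\|_{L^2}$, because $|\xi|^{-1}$ is square integrable on the unit ball when $d\ge3$. For $|\xi|\ge1$, use $\jb\xi^{2\sigma+2}\le2\jb\xi^\sigma\cdot|\xi|\jb\xi^{\sigma+1}$ and the Cauchy--Schwarz inequality.

(iii) For every $R>0$ we have $\|g\|_{L^2}^2\ls R^d\|\widehat g\|_{L^\infty}^2+R^{-2}\|\nabla g\|_{L^2}^2$. Choose $R$ to make the two terms equal.
\end{proof}

The next lemma records two textbook facts, which serve only to prove continuity in time. See \cite[Chapter 1, Theorem 3.1]{LM} for (i) and \cite[Theorem 3.19]{BCD} for (ii).

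\begin{lemma}\label{cont}
Let $\sigma>d/2+1$ and $0<T<\infty$.
\begin{itemize}
\item[(i)] If $g\in L^2(0,T;H^{\sigma+2})$ and $\pa_tg\in L^2(0,T;H^\sigma)$, then $g\in\mc([0,T];H^{\sigma+1})$.
\item[(ii)] If $a\in L^\infty(0,T;H^\sigma)$, $h\in L^1(0,T;H^\sigma)$ and $g_0\in H^\sigma$, then the linear problem $\pa_tg+a\cdot\nabla g=h$, $g(0)=g_0$, has exactly one solution in $L^\infty(0,T;H^\sigma)$, and this solution belongs to $\mc([0,T];H^\sigma)$.
\end{itemize}
\end{lemma}

From now on we write
\[
w:=u-v,\qquad F:=\rho w-v\cdot\nabla v.
\]
For positive $\rho$ and divergence-free $v$, the system \eqref{ENS} takes the form
\begin{equation}\label{red}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \pa_tu+u\cdot\nabla u=-w,\qquad \pa_tv-\Delta v=\bbP F.
\end{equation}
We approximate it by Friedrichs' method. Let $J_n$ be the Fourier projection onto $\{|\xi|\le n\}$, and consider
\begin{equation}\label{app}
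\pa_t\rho+J_n\nabla\cdot(\rho u)=0,\qquad \pa_tu+J_n(u\cdot\nabla u)=-w,\qquad \pa_tv-\Delta v=J_n\bbP F,
\end{equation}
with initial value $J_n(\rho_0,u_0,v_0)$. This is an ordinary differential equation in the Hilbert space of $L^2$ triples that are fixed by $J_n$ and satisfy $\nabla\cdot v=0$. All Sobolev norms are equivalent on this space, so the vector field is a continuous quadratic polynomial. Hence \eqref{app} has a unique maximal $\mc^1$ solution on an interval $[0,T_n)$, and $T_n=\infty$ if this solution is bounded.

\section{A priori estimates and large-time behavior}\label{sec:ap}

In this section $d$, $s$, $M$ are as in Theorem \ref{main}, $\|v_0\|_{L^1}\le M$, and $(\rho,u,v)$ is the maximal solution of \eqref{app}. No constant depends on $n$. Define $X,Y\ge0$ by
\begin{align*}
X^2&:=\|w\|_{L^2}^2+\|\nabla u\|_{H^{s+1}}^2+\|v\|_{H^{s+1}}^2,\\
Y^2&:=\|w\|_{L^2}^2+\|\nabla u\|_{H^{s+1}}^2+\|\nabla v\|_{H^{s+1}}^2.
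\end{align*}
Directly from the definitions,
\begin{equation}\label{equiv}
X\ls\|u\|_{H^{s+2}}+\|v\|_{H^{s+1}}\ls X,\qquad X\ls\max\{\|v\|_{L^2},Y\},\qquad \|w\|_{H^s}\ls Y.
\end{equation}
Our Lyapunov functional is
\begin{equation}\label{Ldef}
\cL(t):=X(t)^{1-2/d}+\|\rho(t)\|_{H^s}^2+\int_0^t\|F(\tau)\|_{L^1}\,d\tau.
\end{equation}

\begin{proposition}\label{key}
There exist $\delta\in(0,1]$ and $c>0$, depending only on $d$, $s$ and $M$, such that if $\cL(0)<\delta^2$, then $T_n=\infty$ and, for all $t\ge0$,
\begin{equation}\label{uniform}
\|\rho(t)\|_{H^s}\le1,\qquad X(t)^2\le(1+ct)^{-d/2},\qquad \int_0^\infty Y^2\,d\tau\le4.
\end{equation}
\end{proposition}

The proof uses one lemma, which requires no smallness.

\begin{lemma}\label{energy}
Let $\theta:=\|\rho\|_{H^s}+X$. On $[0,T_n)$ we have
\begin{align}
\|F\|_{L^1}+\|F\|_{H^s}&\le C\theta Y,\label{estF}\\
\frac{d}{dt}\|\rho\|_{H^s}^2&\le C\theta^2Y,\label{estrho}\\
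\frac12\frac{d}{dt}X^2+\frac14Y^2&\le C\theta Y^2.\label{estX}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{alg} and \eqref{equiv}, the left side of \eqref{estF} is at most
\[
C\|\rho\|_{H^s}\|w\|_{H^s}+C\|v\|_{H^s}\|\nabla v\|_{H^s}\le C\theta Y.
\]
The operators $J_n$ and $\bbP$ are orthogonal projections in every $H^\sigma$ and commute with derivatives. Thus $J_n$ disappears when we test against the unknowns or their derivatives, and $\bbP$ disappears when we test against $v$. Lemma \ref{ineq} (i) and \eqref{alg} give
\[
\frac12\frac{d}{dt}\|\rho\|_{H^s}^2=-(u\cdot\nabla\rho,\rho)_{H^s}-(\rho\nabla\cdot u,\rho)_{H^s}\le C\|\nabla u\|_{H^s}\|\rho\|_{H^s}^2,
\]
which proves \eqref{estrho}.

We now differentiate the three terms of $X^2$. By Lemma \ref{ineq} (ii) and \eqref{estF},
\[
\frac12\frac{d}{dt}\|v\|_{H^{s+1}}^2+\|\nabla v\|_{H^{s+1}}^2=(F,v)_{H^{s+1}}\le C\theta Y^2.
\]
Next, test the equation
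\[
\pa_t\pa_ju+\pa_ju=\pa_jv-J_n(u\cdot\nabla\pa_ju+\pa_ju\cdot\nabla u)
\]
against $\pa_ju$ in $H^{s+1}$, and sum over $j$. By Lemma \ref{ineq} (i) and \eqref{alg}, the nonlinear terms contribute at most $C\|\nabla u\|_{H^{s+1}}^3$. Hence
\[
\frac12\frac{d}{dt}\|\nabla u\|_{H^{s+1}}^2+\|\nabla u\|_{H^{s+1}}^2\le\|\nabla v\|_{H^{s+1}}\|\nabla u\|_{H^{s+1}}+C\theta Y^2.
\]
Finally,
\[
\pa_tw+w=-\Delta v-J_n(u\cdot\nabla u+\bbP F),
\]
where $\|\Delta v\|_{L^2}\le\|\nabla v\|_{H^{s+1}}$ and $\|u\cdot\nabla u\|_{L^2}+\|F\|_{L^2}\le C\theta Y$. Therefore
\[
\frac12\frac{d}{dt}\|w\|_{L^2}^2+\|w\|_{L^2}^2\le\|\nabla v\|_{H^{s+1}}\|w\|_{L^2}+C\theta Y^2.
\]
Add the three estimates. Since $ab\le\frac38a^2+\frac23b^2$, the two cross terms together are at most $\frac34Y^2$, and \eqref{estX} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $X$ vanishes at some time, then $u=v=0$ at that time. This is an equilibrium of \eqref{app}, so the solution is constant and \eqref{uniform} is clear. We may therefore assume that $X>0$, and then $X$ and $\cL$ are of class $\mc^1$.

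Consider any time $t$ at which $\cL(t)\le\delta^2\le1$. At this time $\|\rho\|_{H^s}\le\delta$ and $X\le X^{1-2/d}\le\delta$, so $\theta\le2\delta$. For small $\delta$, \eqref{estX} gives
\begin{equation}\label{diss}
XX'\le-\frac18Y^2.
\end{equation}
The Fourier symbols of $e^{t\Delta}$, $J_n$ and $\bbP$ have norm at most one. By Duhamel's formula,
\[
\|\widehat v(t)\|_{L^\infty}\le\|v_0\|_{L^1}+\int_0^t\|F\|_{L^1}\,d\tau\le M+1.
\]
Lemma \ref{ineq} (iii) then yields $\|v\|_{L^2}^{1+2/d}\ls(M+1)^{2/d}Y$. By \eqref{equiv}, either $X\ls\|v\|_{L^2}$, or $X^{1+2/d}\le X\ls Y$. In both cases,
\begin{equation}\label{nash}
Y\ge\kappa X^{1+2/d},
\end{equation}
where $\kappa=\kappa(d,s,M)>0$ does not depend on $\delta$. Since $1-2/d\ge1/3$, \eqref{diss} and \eqref{nash} imply
\[
\frac{d}{dt}X^{1-2/d}=\Big(1-\frac2d\Big)\frac{XX'}{X^{1+2/d}}\le-\frac1{24}\,\frac{Y^2}{X^{1+2/d}}\le-\frac\kappa{24}Y.
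\]
Together with \eqref{estF} and \eqref{estrho}, this gives
\[
\cL'(t)\le\Big(C\delta-\frac\kappa{24}\Big)Y\le0,
\]
once $\delta=\delta(d,s,M)$ is fixed small enough.

Thus $\cL'\le0$ whenever $\cL\le\delta^2$. As $\cL(0)<\delta^2$, the functional never reaches $\delta^2$. The solution is therefore bounded, $T_n=\infty$, and \eqref{diss} and \eqref{nash} hold at all times. The first bound in \eqref{uniform} follows from $\cL\le1$, and the third follows by integrating \eqref{diss}. For the second, we compute
\[
\frac{d}{dt}X^{-4/d}=-\frac4d\,\frac{XX'}{X^{2+4/d}}\ge\frac1{2d}\,\frac{Y^2}{X^{2+4/d}}\ge\frac{\kappa^2}{2d}=:c.
\]
Since $X(0)\le1$, we conclude that $X(t)^{-4/d}\ge1+ct$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Global-in-time existence of classical solutions}\label{ss:ex}
Let $U_n=(\rho_n,u_n,v_n)$ be the solution of \eqref{app}, and let $\mathcal H=H^s\times H^{s+2}\times H^{s+1}$. By \eqref{equiv}, we have $\cL(0)\le(C\e_0)^{1-2/d}+\e_0^2$ for every $n$. We fix $\e_0\in(0,1]$ so that this is less than $\delta^2$. By Proposition \ref{key}, $U_n$ is global and bounded in $L^\infty(0,\infty;\mathcal H)$, and $\nabla v_n$ is bounded in $L^2(0,\infty;H^{s+1})$. By \eqref{app}, $\pa_tU_n$ is bounded in $L^\infty(0,\infty;L^2)$.

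The theorems of Rellich and Arzel\`a--Ascoli give a subsequence that converges in $\mc([0,T];L^2_{\rm loc})$, for every $T$, to some $U=(\rho,u,v)$. In particular,
\begin{equation}\label{weak}
U_n(t)\rightharpoonup U(t)\quad\mbox{weakly in }\mathcal H\mbox{ for every }t\ge0.
\end{equation}
At each time, every quadratic expression under $J_n$ in \eqref{app} is bounded in $L^2$. It is also a sum of products in which one factor converges strongly in $L^2_{\rm loc}$ and the other weakly in $L^2$. Hence it converges weakly in $L^2$. Since $J_n\to I$ strongly on $L^2$, dominated convergence lets us pass to the limit in the time-integrated equations. Thus $U$ solves \eqref{red} and \eqref{data}, with
\[
\nabla\cdot v=0,\qquad U\in L^\infty(0,\infty;\mathcal H),\qquad \nabla v\in L^2(0,\infty;H^{s+1}).
\]

Fix $T<\infty$. We have $v\in L^2(0,T;H^{s+2})$ and $\pa_tv=\Delta v+\bbP F\in L^2(0,T;H^s)$. The unknowns $\rho$ and $u$ are transported by $u$, with sources
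\[
-\rho\nabla\cdot u\in L^\infty(0,T;H^s)\quad\mbox{and}\quad v-u\in L^2(0,T;H^{s+2}),
\]
respectively. Lemma \ref{cont} therefore gives $U\in\mc([0,\infty);\mathcal H)$. Define the pressure by $\nabla p=(I-\bbP)F$. Then $\pa_tU$, $\nabla U$, $\nabla^2v$ and $\nabla p$ belong to $\mc([0,\infty);H^{s-1})$. They are continuous functions because $s-1>d/2$, so the solution is classical.

The field $u$ is bounded and Lipschitz in $x$, so its flow $\eta(\cdot,t)$ is a bijection of $\R^d$. Along this flow,
\begin{equation}\label{pos}
\rho(\eta(x,t),t)=\rho_0(x)\exp\Big(-\int_0^t(\nabla\cdot u)(\eta(x,\tau),\tau)\,d\tau\Big)>0.
\end{equation}
Multiplying the equation for $u$ by $\rho$ and using the continuity equation, we recover \eqref{ENS}.

\subsection{Uniqueness}
Let $(\rho_i,u_i,v_i)\in\mc([0,T];\mathcal H)$, $i=1,2$, be classical solutions of \eqref{ENS}--\eqref{data}. Both densities are positive by \eqref{pos}. The time integral of each pressure gradient lies in $L^2$ by the equation, so it is annihilated by $\bbP$. Hence both triples solve \eqref{red}. Their difference $(\bar\rho,\bar u,\bar v)=(\rho_1-\rho_2,u_1-u_2,v_1-v_2)$ satisfies
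\begin{align*}
\pa_t\bar\rho+u_1\cdot\nabla\bar\rho&=-\bar\rho\,\nabla\cdot u_1-\nabla\cdot(\rho_2\bar u),\\
\pa_t\bar u+u_1\cdot\nabla\bar u-\bar v&=-\bar u\cdot\nabla u_2-\bar u,\\
\pa_t\bar v+\bbP(v_1\cdot\nabla\bar v)-\Delta\bar v&=\bbP\big(\bar\rho(u_1-v_1)+\rho_2(\bar u-\bar v)-\bar v\cdot\nabla v_2\big).
\end{align*}
Set $Q=\|\bar\rho\|_{L^2}^2+\|\bar u\|_{H^1}^2+\|\bar v\|_{L^2}^2$. On $[0,T]$, the densities $\rho_i$ are bounded in $W^{1,\infty}$, and the velocities $u_i,v_i$ are bounded in $W^{2,\infty}$. The three right-hand sides thus have norm at most $KQ^{1/2}$ in $L^2$, $H^1$ and $L^2$, respectively, where $K$ denotes a constant depending on the two solutions. Testing in these spaces and integrating the transport terms by parts, we find
\[
\frac12Q'+\|\nabla\bar v\|_{L^2}^2\le KQ+\|\bar u\|_{H^1}\|\bar v\|_{H^1}\le(K+2)Q+\|\nabla\bar v\|_{L^2}^2.
\]
Since $Q(0)=0$, Gr\"onwall's lemma gives $Q\equiv0$.

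\subsection{Large-time behavior of solutions}
By \eqref{equiv} and \eqref{uniform}, the approximate solutions satisfy \eqref{bounds} with a constant depending only on $d$, $s$ and $M$. By \eqref{weak} and the weak lower semicontinuity of norms, so does the solution constructed in Section \ref{ss:ex}. This proves Theorem \ref{main}. \qed

\end{document}
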